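\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}

\title[Angular regularity without symmetry]{Strichartz and local smoothing estimates with angular regularity for wave equations without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Strichartz estimates with angular regularity hold on bounded time intervals for every smooth metric in dimension $n\ge3$, with the Euclidean exponents and an arbitrarily small loss of derivatives. The spheres may be replaced by the leaves of any foliation, and no assumption is made on caustics. The same method gives local smoothing at the Euclidean exponent $p=2n/(n-1)$ on every compact manifold, for data with $1/p$ additional angular derivatives. Globally in time, the improved Strichartz estimates are destroyed by arbitrarily small perturbations of the flat metric.
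\end{abstract}

\maketitle

\section{Introduction}

We study the space-time integrability of solutions to the wave equation
\begin{equation}\label{eq:wave}
u_{tt}-\Delta_g u=0,\qquad u(0)=f,\qquad u_t(0)=h
\end{equation}
in dimension $n\ge3$, when the data have additional angular regularity but the Riemannian metric $g$ has no symmetry. For $2\le q,r\le\infty$ we set
\[
\gamma=n\Big(\frac12-\frac1r\Big)-\frac1q,\qquad
\sigma=\frac2q-(n-1)\Big(\frac12-\frac1r\Big).
\]
Apart from endpoint cases, the classical Strichartz estimates bound the $L^q_tL^r_x$ norm of $u$ by the $H^\gamma\times H^{\gamma-1}$ norm of the data when $\sigma\le0$. On bounded time intervals they are true for any smooth metric \cite{Ka,MSS}, and Knapp's example shows that they fail when $\sigma>0$.

For the flat metric, radial solutions satisfy more estimates; this goes back to \cite{KM}. The improved range is
\begin{equation}\label{eq:range}
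q\ge2,\qquad
\frac{n-1}2\Big(\frac12-\frac1r\Big)\le\frac1q\le(n-1)\Big(\frac12-\frac1r\Big),
\end{equation}
and there $0\le\sigma\le\frac12$. Sterbenz \cite{St} replaced symmetry by angular regularity. With $\Lambda_\omega=(1-\Delta_{\mathbb S^{n-1}})^{1/2}$, one has
\begin{equation}\label{eq:sterbenz}
\|u\|_{L^q_tL^r_x}\lesssim\|\Lambda_\omega^{\sigma+\epsilon}f\|_{\dot H^\gamma}+\|\Lambda_\omega^{\sigma+\epsilon}h\|_{\dot H^{\gamma-1}}
\end{equation}
if $r<\infty$ and the last inequality in \eqref{eq:range} is strict. See also \cite{MNNO} for $n=3$, and \cite{CL} for other dispersive equations.

The proofs of \eqref{eq:sterbenz} use spherical harmonics, or the commutation of the equation with rotations. For obstacles and for asymptotically flat metrics, improved norms have been estimated outside a large ball \cite{HMSSZ,SW}. To our knowledge, it was not known whether \eqref{eq:sterbenz} survives in a region where the metric is not symmetric, even for radial data. The obstruction is geometric. Angular regularity is not propagated, and a spherical front develops caustics, which may be arbitrarily degenerate and may last for a whole interval of time.

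Our first result shows that none of this affects the exponents.

\begin{theorem}\label{the:rot}
Let $g$ be a smooth complete metric on $\R^n$, $n\ge3$, let $(q,r)$ satisfy \eqref{eq:range}, and let $T,R_0,\epsilon>0$. Then the solution of \eqref{eq:wave} with data supported in $\{|x|\le R_0\}$ satisfies
\[
\|u\|_{L^q([0,T];L^r)}\lesssim\|\Lambda_\omega^{\sigma}f\|_{H^{\gamma+\epsilon}}+\|\Lambda_\omega^{\sigma}h\|_{H^{\gamma-1+\epsilon}}.
\]
\end{theorem}

In fact the spheres play no special role. Let $(M,g)$ be a smooth compact manifold without boundary, and write $U(t)=e^{it\sqrt{-\Delta_g}}$. Choose \emph{any} local coordinates $(s,y)\in\R\times\R^{n-1}$ and a smooth cutoff $\chi$ compactly supported in the chart. The operator $\bra{D_y}$ measures regularity along the hypersurfaces $s=\mathrm{const}$, as for the striated waves of \cite{RR}.

\begin{theorem}\label{the:fol}
Let $n\ge3$, let $(q,r)$ satisfy \eqref{eq:range}, and let $T,\epsilon>0$. Then
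\begin{equation}\label{eq:fol}
\|U(t)\chi f\|_{L^q([0,T];L^r(M))}\lesssim\|\bra D^{\gamma+\epsilon}\bra{D_y}^{\sigma}f\|_{L^2(\R^n)}.
\end{equation}
\end{theorem}

This appears to be new also for the flat metric, for instance for data with tangential regularity along a family of ellipsoids.

The same phenomenon occurs in the local smoothing problem. Sogge's conjecture \cite{So} asks for an $L^p$ space-time bound, with an $\epsilon$ loss of derivatives, at $p=2n/(n-1)$ in flat space. It was proved for radial data by M\"uller and Seeger \cite{MuS}, and a proof for general data in $\R^3$ is given in the recent preprint \cite{OAI}. On general manifolds of dimension $n\ge3$ the bound is false at this exponent \cite{MS}. It is known for larger $p$ \cite{BHS,GHLW}, and the range in \cite{GHLW} is optimal for odd $n$. Angular regularity restores the Euclidean exponent on every manifold:

\begin{theorem}\label{the:ls}
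Let $n\ge3$, $p=2n/(n-1)$ and $T,\epsilon>0$. Then
\[
\|U(t)\chi f\|_{L^p([0,T]\times M)}\lesssim\|\bra D^{\epsilon}\bra{D_y}^{1/p}f\|_{L^p(\R^n)}.
\]
\end{theorem}

Finally, the restriction to bounded times cannot be removed, even for metrics which are as close to the flat one as we please.

\begin{theorem}\label{the:global}
Let $n\ge3$. There exist metrics $g=(1+\varpi(x))\,dx^2$ on $\R^n$, with $\varpi$ smooth, supported in a ball of radius $3$ and arbitrarily small in any given $C^k$ norm, with the following property. If $(q,r)$ satisfies \eqref{eq:range}, $\gamma'\ge0$, and
\[
\|u\|_{L^q([0,\infty);L^r)}\lesssim\|f\|_{H^{\gamma'}}
\]
for all radial $f\in C_c^\infty(\{|x|<3\})$ and $h=0$, then $\gamma'\ge\gamma+\sigma$.
\end{theorem}

\begin{remark}
The exponents in Theorem \ref{the:rot} are optimal up to $\epsilon$, because they are so for the flat metric. The value of $\gamma$ is forced by scaling, that of $\sigma$ by Knapp's example, and the last inequality in \eqref{eq:range} by an outgoing spherical pulse. We do not know whether $\epsilon$ can be removed in the interior of \eqref{eq:range}. In Theorem \ref{the:ls} some angular regularity is necessary by \cite{MS}, but we do not claim that $1/p$ is the least amount.
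\end{remark}

\begin{remark}
Space-time $L^p$ bounds near caustics, for oscillatory integrals built from a single phase, were obtained by Joly, M\'etivier and Rauch \cite{JMR}. These are the closest precedent we know for the case $K=1$ of \eqref{eq:diag} below. Here we also need the mixed norm with $q=2$, rough dependence on $s$, and the precise dependence on the angular frequency.
\end{remark}

We now describe the proof. The solution is written as a sum of thin pulses, one for each leaf, by sampling in $s$ as in \cite{St}. Where a front does not focus in all directions at once, stationary phase removes one variable and we can use induction on the dimension. Near the remaining points we rescale, with a stopping time argument in the spirit of \cite{FP}, and we add up the pieces using the decoupling theorem of Bourgain and Demeter \cite{BD}. The key point is that, at angular scale $\rho$, only about $\rho^{2-n}$ of the $\rho^{1-n}$ caps of each front are needed. This comes from Lemma \ref{lem:umbilic}, a quantitative form of the classical argument showing that a totally umbilic hypersurface has constant curvatures.

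\section{Superpositions of pulses}\label{sec:pulses}

Let $d\ge1$; in the applications $d=n-1$. We write $z=(t,x)\in\R\times\R^{d+1}$, $\omega\in\R^d$, and
\[
p_d=\frac{2(d+1)}d.
\]
A real smooth function $\phi(z,\omega)$ is a \emph{phase} if, for some $c>0$,
\begin{equation}\label{eq:phase}
|\det\partial_x(\phi,\nabla_\omega\phi)|\ge c,\qquad V\nabla_\omega^2\phi\ge cI.
\end{equation}
Here $V=\partial_t+v(z,\omega)\cdot\nabla_x$ is the unique field of this form with $V\phi=0$ and $V\nabla_\omega\phi=0$. Given $\beta$ with $\widehat\beta\in C_c^\infty(0,\infty)$, and $\lambda\ge1$, we consider the functions
\begin{equation}\label{eq:u}
u(z)=\sum_{j\in\mathbb Z}\int a_j(z,\omega)\,\beta(\lambda\phi(z,\omega)-j)\,d\omega .
\end{equation}
We assume that all the $a_j$ are supported in a bounded set $\Sigma$, and that $\phi$ is a phase with bounded derivatives on the $c$-neighbourhood of $\Sigma$. Moreover $K\ge1$ is a power of $2$, and for each dyadic cube $Q\subset\R^d$ of side $1/K$
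\begin{equation}\label{eq:amp}
|\partial_z^\alpha\partial_\omega^{\alpha'}a_j(z,\omega)|\le C_{\alpha\alpha'}K^{|\alpha'|}\,b_{j,Q},\qquad\omega\in3Q.
\end{equation}
When $K=1$ there are only $O(1)$ relevant cubes, and we write $b_j$. The implicit constants depend on $\phi$ and $a_j$ only through the bounds just listed. This uniformity is needed for the induction.

\begin{theorem}\label{the:pulses}
Let $d\ge2$, $0<\epsilon<\frac12$ and $K\le\lambda^{1/2-\epsilon}$. Then
\begin{align}
\|u\|_{L^p_{t,x}}&\lesssim\lambda^{\epsilon-\frac d2-\frac1p}K^{-\frac{d-1}p}\|b\|_{\ell^p},&p&=p_d,\label{eq:diag}\\
\|u\|_{L^2_tL^r_x}&\lesssim\lambda^{\epsilon-\frac d2-\frac1r}K^{-\frac{d-1}2}\|b\|_{\ell^2},&r&=p_{d-1}.\label{eq:mixed}
\end{align}
\end{theorem}

The proof is completed in Section \ref{sec:proof}. We may assume that $\lambda$ is large. We call \emph{negligible} a term which is $O(\lambda^{-N}\|b\|_{\ell^\infty})$ for every $N$. The indices $|j|\ge C\lambda$ give a negligible contribution and will be discarded.

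It is convenient to normalize the phase. By a partition of unity we may assume that $\Sigma$ lies in a small ball around a point $(z_0,\omega_0)$. Outside this ball, we glue $\phi$ to its first order Taylor polynomial in $z-z_0$. Then $\nabla_z\phi(z,\cdot)$ is close to $\nabla_z\phi(z_0,\cdot)$ in $C^2$ for all $z$. Hence \eqref{eq:phase} holds on $\R^{d+2}\times B$, where $B$ is a ball which contains a fixed neighbourhood of the $\omega$-support. Moreover, for each $\omega_1\in B$,
\[
z\mapsto(t,s,y)=\big(t,\phi(z,\omega_1),\nabla_\omega\phi(z,\omega_1)\big)
\]
is a diffeomorphism of $\R^{d+2}$ which has bounded derivatives, as does its inverse. We call $(t,s,y)$ the coordinates \emph{adapted to} $\omega_1$. In them $V(\cdot,\omega_1)=\partial_t$, and for $0<\rho\ll1$ and bounded $z,\xi$ Taylor's formula reads
\begin{equation}\label{eq:taylor}
\begin{gathered}
\phi(z,\omega_1+\rho\xi)=s+\rho\,y\cdot\xi+\rho^2R(z,\xi),\\
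R(z,\xi)=\tfrac12\nabla_\omega^2\phi(z,\omega_1)\xi\cdot\xi+O(\rho).
\end{gathered}
\end{equation}
All derivatives of the last error term are $O(\rho)$.

The induction starts from the following estimate. Here and in Lemma \ref{lem:umbilic} we approximate smooth functions by piecewise polynomials, as in \cite{Y}.

\begin{lemma}\label{lem:base}
Estimate \eqref{eq:diag} holds for $d=1$ and $K=1$.
\end{lemma}

\begin{proof}
Let $W(s)=\sum b_j\bra{\lambda s-j}^{-2}$. Then $\|W\|_{L^4}^4\lesssim\lambda^{-1}\|b\|_{\ell^4}^4$, and $W(s)\simeq W(s')$ when $|s-s'|\lesssim\lambda^{-1}$.

Fix $z$. We cut $B$ into $O(\lambda^\epsilon)$ intervals, on each of which $\phi(z,\cdot)$ is within $O(\lambda^{-3})$ in $C^2$ of a Taylor polynomial $P$ of degree $O(1/\epsilon)$. Replacing $\phi$ by $P$ changes $u(z)$ by $O(\lambda^{-2}\|b\|_{\ell^\infty})$. We cut each interval further into $O(\log\lambda)$ intervals $J$, on which $P'$ is monotone and $|P'|+\lambda^{-1}$ is comparable to a constant $\varrho$. Put $\ell=\min\{|J|,(\lambda\varrho)^{-1}\}$.

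The contribution of $J$ to $u(z)$ is $O(\ell\max_JW(P))$. This is trivial if $\ell\simeq|J|$. Otherwise $|P'|\simeq\varrho$, and it follows from one integration by parts, since $\beta$ has a Schwartz primitive and $1/P'$ has variation $O(1/\varrho)$ on $J$.

Take an interval $J'\subset J$ of length $\ell$ which contains a point where the maximum is attained. On $J'$ we have $|P'|\lesssim(\lambda\ell)^{-1}$, so $W(P)$ is comparable to its maximum. By monotonicity $\int_{J'}|P''|\lesssim(\lambda\ell)^{-1}$, so $|P''|\lesssim(\lambda\ell^2)^{-1}$ on half of $J'$. Define
\[
E_\ell=\{(z,\omega):|\phi_\omega|\le C(\lambda\ell)^{-1},\ |\phi_{\omega\omega}|\le C(\lambda\ell^2)^{-1}\}.
\]
Summing over dyadic $\ell\in[\lambda^{-2},1]$, we have proved
\[
|u(z)|^4\lesssim\lambda^{5\epsilon}\sum_\ell\ell^3\int_B\mathbf 1_{E_\ell}W(\phi)^4\,d\omega+\lambda^{-8+5\epsilon}\|b\|_{\ell^\infty}^4 .
\]
For fixed $\omega$, the map $z\mapsto(\phi,\phi_\omega,\phi_{\omega\omega})$ is injective by our normalization, and its Jacobian is bounded below by \eqref{eq:phase}. Thus the integral in $z$ of each term of the sum is $O(\lambda^{-2}\|W\|_{L^4}^4)=O(\lambda^{-3}\|b\|_{\ell^4}^4)$. Since $\epsilon$ is arbitrary, the lemma follows.
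\end{proof}

From now on $d\ge2$, and we assume that \eqref{eq:diag} holds for $K=1$ in dimension $d-1$. This takes care of the fronts which do not focus in all directions.

\begin{lemma}\label{lem:rank}
Assume that $K=1$ and that the matrix $\nabla_\omega^2\phi$ has norm at least $c$ on $\Sigma$. Then
\begin{equation}\label{eq:rank}
\|u\|_{L^p}\lesssim\lambda^{\epsilon-\frac d2-\frac1p}\|b\|_{\ell^p},\qquad2\le p\le p_{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
We can apply the Riesz--Thorin theorem to the linear map which multiplies the normalized amplitudes $a_j/b_j$ by a given sequence. Hence it is enough to consider the two extreme values of $p$.

Let $p=2$. Expanding the $a_j$ in Fourier series in $(z,\omega)$, we may assume that $a_j=b_ja$ with $b_j\in\mathbb C$. Then
\[
u=\frac1{2\pi}\iint e^{i\lambda\mu\phi(z,\omega)}a(z,\omega)\,\widehat\beta(\mu)\sum_jb_je^{-ij\mu}\,d\mu\,d\omega .
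\]
By \eqref{eq:phase}, the mixed Hessian of $\mu\phi$ in $x$ and $(\mu,\omega)$ is nondegenerate. H\"ormander's $L^2$ theorem \cite{H73} gives $\|u(t)\|_{L^2}\lesssim\lambda^{-(d+1)/2}\|b\|_{\ell^2}$.

Let $p=p_{d-1}$. The region where $|\nabla_\omega\phi|\gtrsim1$ is negligible. By a partition of unity and \eqref{eq:phase}, we may therefore assume that $\Sigma$ lies in a small ball around a point $(z_0,\omega_0)$ at which $\nabla_\omega\phi=0$. We write $\phi_i=\partial_{\omega_i}\phi$. After a rotation in $\omega$, the matrix $(\phi_{ik})$ is diagonal at this point and $|\phi_{dd}|\gtrsim1$. We choose linear coordinates $z=(t,s,y)$ such that $d_z\phi=ds$ and $d_z\phi_i=dy_i$ there.

Let $\omega_d^*(z,\omega')$ be the solution of $\phi_d=0$, and set $\widetilde\phi(z,\omega')=\phi(z,\omega',\omega_d^*)$. For $i,k<d$ we have, at $\omega_d=\omega_d^*$,
\[
d_z\widetilde\phi=d_z\phi,\qquad\widetilde\phi_i=\phi_i,\qquad\widetilde\phi_{ik}=\phi_{ik}-\phi_{id}\phi_{kd}/\phi_{dd}.
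\]
At the base point $\phi_{id}=0$ and $\partial_t\omega_d^*=0$, so that
\[
d_z\widetilde\phi=ds,\qquad d_z\widetilde\phi_i=dy_i,\qquad\partial_t\widetilde\phi_{ik}=V\phi_{ik}.
\]
A principal submatrix of a positive definite matrix is positive definite. Hence, for each fixed $y_d$, the function $\widetilde\phi$ is a phase in dimension $d-1$ near the base point, with uniform bounds.

By stationary phase in $\omega_d$, up to $O(\lambda^{-N}\|b\|_{\ell^\infty})$ the function $u$ is a finite sum of terms $\lambda^{-1/2-l}u_l$, $l\ge0$. Each $u_l$ has the form \eqref{eq:u} in dimension $d-1$, with phase $\widetilde\phi$ and with $\widehat\beta(\mu)$ replaced by $\mu^{-1/2-l}\widehat\beta(\mu)$. We apply the induction hypothesis and integrate in $y_d$.
\end{proof}

\section{Decoupling and the focusing set}\label{sec:dec}

Fix $0<\eta<\epsilon/6$ and a power of two $L\simeq\lambda^\eta$. We write $A_1\lessapprox A_2$ if $A_1\le C_\eta L^CA_2$, where $C$ depends only on $d$. Since $\eta$ is arbitrary, such losses are acceptable. Other implicit constants may depend on $\eta$.

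Let $\rho_*$ be the least power of $1/L$ with $\lambda\rho_*^2\ge L^3$; thus $\lambda\rho_*^2<L^5$. A \emph{scale} is a power $\rho$ of $1/L$ with $\rho_*\le\rho\le L^{-2}$. There are $O(1/\eta)$ scales. We denote by $\Theta_\rho$ the grid of dyadic cubes of side $\rho$. Only cubes close to the $\omega$-support will matter, and these lie in $B$. Finally we put
\[
\delta_\rho=\frac L{\lambda\rho^2}.
\]

We use the following form of \cite[Theorem 1.2]{BD}. Let $H\simeq I$ be a symmetric matrix, and let $\tau$ range over the dyadic cubes of side $1/L$ in a bounded subset of $\R^d$. Suppose that $\widehat{F_\tau}$ is supported within distance $O(L^{-2})$ of the sector
\begin{equation}\label{eq:sector}
\{\mu(\tfrac12H\xi\cdot\xi,1,\xi):\mu\in\operatorname{supp}\widehat\beta,\ \xi\in3\tau\}.
\end{equation}
Then for $2\le p\le2(d+2)/d$ and any $\epsilon'>0$
\begin{equation}\label{eq:BD}
\Big\|\sum F_\tau\Big\|_{L^p(\R^{d+2})}\lesssim L^{\epsilon'}\Big(\sum\|F_\tau\|^2_{L^p(\R^{d+2})}\Big)^{1/2}.
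\end{equation}
Notice that $p_d<p_{d-1}\le2(d+2)/d$, because $d\ge2$. We need a version of \eqref{eq:BD} for variable coefficients and short time intervals. It follows from the iteration used in \cite{PS,BHS}.

\begin{lemma}\label{lem:dec}
Let $\rho$ be a scale. For $\theta\in\Theta_\rho$, let $u_\theta$ have the form \eqref{eq:u}, with amplitudes which are supported in $\omega\in3\theta$ and whose $z$-derivatives of all orders are $O(\|b\|_{\ell^\infty})$. Then for $2\le p\le p_{d-1}$ and any interval $I$ of length $\delta_\rho$ we have, up to a negligible term,
\[
\Big\|\sum u_\theta\Big\|_{L^p(I\times\R^{d+1})}\lessapprox\Big(\sum\|u_\theta\|^2_{L^p(C_\eta I\times\R^{d+1})}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For a larger cube $\tau$ put $u_\tau=\sum_{\theta\subset\tau}u_\theta$. We reach the scale $L^{-2}$ by the Cauchy--Schwarz inequality. Now let $\rho_1\ge L\rho$ be a scale, so that $\lambda\rho_1^2\ge L^5$, and let $\tau\in\Theta_{\rho_1}$. We decouple $u_\tau$ into the $u_{\tau'}$, with $\tau'\subset\tau$ of side $\rho_1/L$.

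We use the coordinates adapted to the centre $\omega_1$ of $\tau$, and we set
\[
\omega=\omega_1+\rho_1\xi,\qquad\widetilde z=(\lambda\rho_1^2t,\lambda s,\lambda\rho_1y).
\]
On a $\widetilde z$-cube of side $L^3$, the point $z$ varies by $O(L^{-2})$ and $t$ varies by at most $\delta_\rho$. Let $H$ be the value of $V\nabla_\omega^2\phi(\cdot,\omega_1)$ at the centre of the cube. By \eqref{eq:taylor}, on the double of the cube
\[
\nabla_{\widetilde z}(\lambda\phi)=(\tfrac12H\xi\cdot\xi,1,\xi)+O(L^{-2}),\qquad
\nabla^k_{\widetilde z}(\lambda\phi)=O(L^{-5(k-1)}),\quad k\ge2.
\]
Let $w$ be a smooth cutoff adapted to the cube. Consider the Fourier transform of $wu_{\tau'}$ outside a $CL^{-2}$-neighbourhood of the sector \eqref{eq:sector} corresponding to $\tau'$. There, each integration by parts in $\widetilde z$ gains a factor $1/L$, so this part of the Fourier transform is negligible and rapidly decreasing. Hence \eqref{eq:BD} applies to the functions $wu_{\tau'}$, up to a negligible error.

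We sum over the cubes by Minkowski's inequality. This decouples $u_\tau$ on any time interval, with a loss $CL^{\eta}$ and with the interval enlarged by $O(\delta_\rho)$. After at most $O(1/\eta)$ steps we reach the scale $\rho$.
\end{proof}

We turn to the geometry of the fronts. For bounded $s$ and $\omega\in B$, let $Z(t,s,\omega)$ be the point with coordinates $(t,s,0)$ adapted to $\omega$. Thus $t\mapsto Z$ is a ray, along which $\phi=s$ and $\nabla_\omega\phi=0$. Put
\[
A(t,s,\omega)=(\nabla_\omega^2\phi)(Z(t,s,\omega),\omega).
\]
By \eqref{eq:phase}, $\partial_tA\simeq I$. Hence $\operatorname{tr}A$ vanishes at a unique time $t=\kappa(s,\omega)$, which is a smooth function with bounded derivatives. We define the symmetric tensors
\[
F_k(s,\omega)=(\nabla_\omega^k\phi)\big(Z(\kappa(s,\omega),s,\omega),\omega\big),\qquad k\ge2 .
\]
We have $|A|\gtrsim|\operatorname{tr}A|\simeq|t-\kappa|$ and $A=F_2+O(|t-\kappa|)$. Therefore
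\begin{equation}\label{eq:A}
|A(t,s,\omega)|\simeq|t-\kappa(s,\omega)|+|F_2(s,\omega)|.
\end{equation}
In other words, the front focuses in all directions along a ray exactly when $F_2=0$.

Fix an integer $m\ge1+1/\eta$. We say that $\omega$ is \emph{$(s,\rho)$-regular} if
\begin{equation}\label{eq:regular}
\rho^{k-2}|F_k(s,\omega)|\le C_1L^{-1}\big(|F_2(s,\omega)|+\lambda^{-1}\big),\qquad3\le k\le m.
\end{equation}

\begin{lemma}\label{lem:umbilic}
If the constant $C_1$ is large enough, the following holds for each $s$, each scale $\rho$ and each cube $Q'$ of side $O(1/K)$. The points of $Q'\cap B$ which are not $(s,\rho)$-regular form a set of measure $\lessapprox\rho K^{1-d}$.
\end{lemma}

\begin{proof}
We fix $s$, and we denote by $\partial_i$ and $\nabla$ the derivatives in $\omega$. Let $z(\omega)=Z(\kappa,s,\omega)$. Differentiating the identities $\phi(z(\omega),\omega)=s$ and $(\nabla_\omega\phi)(z(\omega),\omega)=0$, we get
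\[
d_z\phi\,(\partial_iz)=0,\qquad d_z\nabla_\omega\phi\,(\partial_iz)=-F_2e_i,\qquad dt(\partial_iz)=\partial_i\kappa .
\]
By \eqref{eq:phase}, this means that $\partial_iz=(\partial_i\kappa)V+O(|F_2|)$. Consequently
\begin{equation}\label{eq:codazzi}
\partial_iF_k=F_{k+1}(e_i,\cdot)+(\partial_i\kappa)\,V\nabla_\omega^k\phi+O(|F_2|).
\end{equation}
Take $k=2$ and let $H=V\nabla_\omega^2\phi$. Since $F_3$ is symmetric,
\[
H_{ll'}\partial_i\kappa-H_{il'}\partial_l\kappa=O(|\nabla F_2|+|F_2|).
\]
We multiply by $(H^{-1})_{ll'}$ and sum over $l,l'$. The left side becomes $(d-1)\partial_i\kappa$. As $d\ge2$, this bounds $\nabla\kappa$, and \eqref{eq:codazzi} gives
\begin{equation}\label{eq:step}
|F_{k+1}|\lesssim|\nabla F_k|+|\nabla F_2|+|F_2|.
\end{equation}

Next let $F$ be a component of some $F_k$, restricted to a segment in a coordinate direction. We cut the segment into $O(L)$ intervals, on each of which $F$ is within $O(\lambda^{-2})$ in $C^1$ of a polynomial $P$ of degree $O(1/\eta)$. The function $\log(|P|+\lambda^{-1})$ has variation $O(\log\lambda)$, since it is monotone on a bounded number of pieces. Hence $\int|F'|/(|F|+\lambda^{-1})\lessapprox1$ on the segment. By Fubini's theorem,
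\[
\int_{Q'\cap B}\frac{|\nabla F_k|}{|F_k|+\lambda^{-1}}\,d\omega\lessapprox K^{1-d}.
\]
So, outside a set of measure $\lessapprox\rho K^{1-d}$,
\[
|\nabla F_k|\le(L\rho)^{-1}(|F_k|+\lambda^{-1}),\qquad2\le k\le m.
\]
At such points \eqref{eq:step} gives, by induction on $k$, the bound $|F_k|\lesssim(L\rho)^{2-k}(|F_2|+\lambda^{-1})$. This implies \eqref{eq:regular}.
\end{proof}

\section{Endpoint estimates for the pulses}\label{sec:proof}

We can now prove Theorem \ref{the:pulses}. Let $\rho_0$ be the largest scale with $\rho_0\le L^{-2}/K$. It exists because $K\le\lambda^{1/2-\epsilon}$, and $K\rho_0\ge L^{-3}$. We use only the scales $\rho\le\rho_0$. For each of them we fix a standard smooth partition of unity $(\psi_\theta)_{\theta\in\Theta_\rho}$, with $\psi_\theta\ge0$ supported in $3\theta$.

Put $s_j=j/\lambda$. We call $\theta\in\Theta_\rho$ \emph{$j$-good} if $\rho=\rho_*$, or if $\theta$ contains an $(s_j,\rho)$-regular point. Let $\pi_{j,\rho}$ be the sum of the $\psi_\theta$ over the $j$-good cubes of $\Theta_\rho$. We define
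\[
\zeta_{j,\theta}=\psi_\theta\prod_{\rho<\rho'\le\rho_0}(1-\pi_{j,\rho'})
\]
if $\theta\in\Theta_\rho$ is $j$-good, and $\zeta_{j,\theta}=0$ otherwise. Then $|\partial^\alpha\zeta_{j,\theta}|\lesssim\rho^{-|\alpha|}$. Since $\pi_{j,\rho_*}=1$, the sum of the $\zeta_{j,\theta}$ over all cubes and all scales telescopes to $1$. Thus
\[
u=\sum_\rho\sum_{\theta\in\Theta_\rho}u_\theta,\qquad u_\theta=\sum_{j\in J_\theta}u_{\theta,j},\qquad
u_{\theta,j}=\int a_j\zeta_{j,\theta}\,\beta(\lambda\phi-j)\,d\omega,
\]
where $J_\theta=\{j:a_j\zeta_{j,\theta}\not\equiv0\}$.

We claim that, for each $j$ and each dyadic cube $Q$ of side $1/K$,
\begin{equation}\label{eq:count}
\#\{\theta\in\Theta_\rho:\theta\subset Q,\ j\in J_\theta\}\lessapprox(K\rho)^{1-d}.
\end{equation}
This is obvious for $\rho=\rho_0$. If $\rho<\rho_0$ and $j\in J_\theta$, then $\theta$ is at distance $O(L\rho)$ from a cube of $\Theta_{L\rho}$ which is not $j$-good. No point of that cube is $(s_j,L\rho)$-regular, so \eqref{eq:count} follows from Lemma \ref{lem:umbilic}.

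Next we decompose in time. Fix $\theta\in\Theta_\rho$, with $\theta\subset Q$, and $j\in J_\theta$. If $\rho>\rho_*$, we choose an $(s_j,\rho)$-regular point $\omega_j\in\theta$ and put
\[
h_j(t)=|t-\kappa(s_j,\omega_j)|+|F_2(s_j,\omega_j)|+10\delta_\rho .
\]
If $\rho=\rho_*$, we let $\omega_j$ be the centre of $\theta$ and put $h_j\equiv1$. Among the intervals $I=2^k\delta_\rho[l,l+1)$ with $k\ge0$, consider the maximal ones satisfying $10|I|\le\inf_Ih_j$. Let $\mathcal I_j$ consist of those which meet the time support of $u$. They are disjoint and cover this support, and $h_j\simeq|I|$ on $3I$. There are $O(\log\lambda)$ possible lengths, and each occurs $O(1)$ times in $\mathcal I_j$.

\begin{lemma}\label{lem:cap}
Let $|I|=\delta$ and $J(I)=\{j\in J_\theta:I\in\mathcal I_j\}$. For $2\le p\le p_{d-1}$ we have, up to a negligible term,
\[
\Big\|\sum_{j\in J(I)}u_{\theta,j}\Big\|_{L^p(I\times\R^{d+1})}\lessapprox\lambda^{-\frac d2-\frac1p}\rho^{\frac dp}\,\delta^{\frac{d+1}p-\frac d2}\Big(\sum_{j\in J(I)}b_{j,Q}^p\Big)^{1/p}.
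\]
\end{lemma}

\begin{proof}
We split $J(I)$ into groups $\Gamma$, according to the position of $s_j$ in a grid of step $\delta\rho^2$. Fix one group and an index $i\in\Gamma$. We use the coordinates $(t,s,y)$ adapted to $\omega_i$ and the expansion \eqref{eq:taylor} with $\omega_1=\omega_i$, and we put
\[
e(z)=\delta+\rho^{-1}|y|+\rho^{-2}|s-s_i|.
\]

\emph{Bounds for the phase.} Let $t\in3I$ and $|\xi|\lesssim1$, and suppose first that $\rho>\rho_*$. Since $|t-\kappa(s_i,\omega_i)|\lesssim\delta$, we have
\[
\nabla_\omega^k\phi(z,\omega_i)=F_k(s_i,\omega_i)+O(\delta+\rho e).
\]
For $3\le k\le m$, this and \eqref{eq:regular} give $\rho^{k-2}|\nabla_\omega^k\phi(z,\omega_i)|\lesssim L^{-1}\delta+\rho e$. For $k>m$ the same bound holds at every $\omega$, because $\rho^{m-1}\lesssim\lambda^{-2}\le L^{-1}\delta$. By Taylor's formula in $\omega$ we obtain
\begin{equation}\label{eq:hess}
\nabla_\xi^2R(z,\xi)=A(t,s_i,\omega_i)+O(L^{-1}\delta+\rho e),
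\end{equation}
and the $\xi$-derivatives of the error satisfy the same bound. Recall that $R$ and $\nabla_\xi R$ vanish at $\xi=0$. By \eqref{eq:A} we conclude that
\begin{equation}\label{eq:R}
|\partial_\xi^\alpha R(z,\xi)|\lesssim\delta+\rho e\qquad\text{for all }\alpha .
\end{equation}
If $\rho=\rho_*$, then $\delta\simeq1$ and \eqref{eq:R} is trivial.

\emph{Localization.} For $j\in\Gamma$ we have
\[
\rho^{-2}(\phi-s_j)=\rho^{-2}(s-s_i)+\rho^{-1}y\cdot\xi+R+O(\delta).
\]
Let $c_2$ be a small constant, and suppose that $e\ge C_2\delta$, where $C_2$ is large in terms of $c_2$. If $\rho^{-1}|y|\ge c_2e$, then by \eqref{eq:R} the $\xi$-gradient of $\phi$ has size $\rho^2e$ and its higher derivatives are $O(\rho^2e)$. In this case we integrate by parts in $\xi$. Otherwise $|\phi-s_j|\gtrsim\rho^2e$, and we use the decay of $\beta$. In both cases we gain any power of $\lambda\rho^2e\ge L$. Thus the contribution of $\Gamma$ is negligible outside the box
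\[
\{t\in I,\ e(z)\le C_2\delta\}.
\]
On this box $|\phi(z,\omega_\theta)-s_i|\lesssim\delta\rho^2$, where $\omega_\theta$ is the centre of $\theta$. Hence the boxes of different groups have bounded overlap, and it is enough to prove the lemma for a single group.

\emph{Rescaling.} Let $t_I$ be the centre of $I$, and set
\[
t=t_I+\delta t',\quad s=s_i+\delta\rho^2s',\quad y=\delta\rho y',\quad\lambda'=\lambda\delta\rho^2 .
\]
Then $\lambda\phi-j=\lambda'\phi'-(j-i)$, where
\[
\phi'=s'+y'\cdot\xi+\delta^{-1}R.
\]
Suppose that $t\in3I$ and that $z',\xi$ are bounded. The $\xi$-derivatives of $\phi'$ are bounded by \eqref{eq:R}. All other derivatives are bounded too, since each $z'$-derivative of $R$ produces a factor $O(\delta)$. The determinant in \eqref{eq:phase} equals $1+O(\rho)$ for $\phi'$. The second condition is unchanged, since $V'=\delta V$ and $\nabla_\xi^2\phi'=\delta^{-1}\nabla_\omega^2\phi$. So $\phi'$ is a phase with uniform bounds.

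After inserting a smooth cutoff to the box, the contribution of $\Gamma$ is $\rho^du'(z')$. Here $u'$ has the form \eqref{eq:u}, with phase $\phi'$, frequency $\lambda'$, $K=1$ and coefficients $b_{j,Q}$. We claim that
\[
\|u'\|_{L^p}\lessapprox(\lambda')^{-\frac d2-\frac1p}\Big(\sum_{j\in\Gamma}b_{j,Q}^p\Big)^{1/p}.
\]
If $\lambda'\le L^6$, this follows from $|u'|\lesssim\max_{j\in\Gamma}b_{j,Q}$. If $\lambda'>L^6$, then $\rho>\rho_*$ and $\delta>L^5\delta_\rho$. In this case \eqref{eq:A} gives $|A(t,s_i,\omega_i)|\simeq h_i(t)\simeq\delta$ on $3I$. By \eqref{eq:hess} we get $|\nabla_\xi^2\phi'|\simeq1$, and the claim follows from Lemma \ref{lem:rank}.

Finally, $dz\simeq(\delta\rho)^{d+2}dz'$, and
\[
\rho^d(\delta\rho)^{\frac{d+2}p}(\lambda\delta\rho^2)^{-\frac d2-\frac1p}=\lambda^{-\frac d2-\frac1p}\rho^{\frac dp}\delta^{\frac{d+1}p-\frac d2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:pulses}]
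It suffices to estimate $\sum_{\theta\in\Theta_\rho}u_\theta$ for one scale $\rho$. We omit the negligible terms, and $Q$ always denotes the cube containing $\theta$. We shall use the identity
\begin{equation}\label{eq:split}
u_\theta=\sum_\delta\ \sum_{|I|=\delta}\mathbf 1_I(t)\sum_{j\in J(I)}u_{\theta,j}.
\end{equation}
Recall that there are $O(\log\lambda)$ values of $\delta$, and that for each of them an index $j$ belongs to $O(1)$ sets $J(I)$.

Let $p=p_d$. The power of $\delta$ in Lemma \ref{lem:cap} vanishes, so \eqref{eq:split} gives
\[
\|u_\theta\|_{L^p}\lessapprox\lambda^{-\frac d2-\frac1p}\rho^{\frac dp}\Big(\sum_{j\in J_\theta}b_{j,Q}^p\Big)^{1/p}.
\]
We sum Lemma \ref{lem:dec} over the time intervals by Minkowski's inequality. Then we use H\"older's inequality for the $O(\rho^{-d})$ cubes, and \eqref{eq:count}:
\[
\Big\|\sum u_\theta\Big\|_{L^p}\lessapprox\rho^{-d(\frac12-\frac1p)}\Big(\sum\|u_\theta\|_{L^p}^p\Big)^{1/p}
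\lessapprox\lambda^{-\frac d2-\frac1p}\rho^{\frac{d+1}p-\frac d2}K^{-\frac{d-1}p}\|b\|_{\ell^p}.
\]
The power of $\rho$ vanishes too. This proves \eqref{eq:diag} and closes the induction on $d$.

Now let $r=p_{d-1}$, and introduce the norm
\[
\|v\|_X^2=\delta_\rho^{1-\frac2r}\sum_{l\in\mathbb Z}\|v\|^2_{L^r(\delta_\rho[l,l+1)\times\R^{d+1})}.
\]
By H\"older's inequality $\|v\|_{L^2_tL^r_x}\le\|v\|_X$. For the same reason, $\|\mathbf 1_Iv\|_X\le|I|^{\frac12-\frac1r}\|\mathbf 1_Iv\|_{L^r}$ for the intervals $I$ in \eqref{eq:split}. We have
\[
\frac dr=\frac{d-1}2,\qquad\frac{d+1}r-\frac d2=\frac1r-\frac12 .
\]
Thus the powers of $\delta$ cancel. Lemma \ref{lem:cap}, \eqref{eq:split} and the inclusion $\ell^2\subset\ell^r$ give
\[
\|u_\theta\|_X^2\lessapprox\lambda^{-d-\frac2r}\rho^{d-1}\sum_{j\in J_\theta}b_{j,Q}^2 .
\]
By Lemma \ref{lem:dec} and \eqref{eq:count} we conclude that
\[
\Big\|\sum u_\theta\Big\|_X^2\lessapprox\sum\|u_\theta\|_X^2\lessapprox\lambda^{-d-\frac2r}K^{1-d}\|b\|_{\ell^2}^2,
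\]
which is \eqref{eq:mixed}.
\end{proof}

\section{The wave equation on a manifold}\label{sec:manifold}

Let $d=n-1\ge2$, and denote by $(\mu,\nu)$ the variables dual to $(s,y)$. We use the standard calculus of Fourier integral operators \cite[Chapters XVIII, XXV and XXIX]{H}. Throughout this section $\mathcal F$ is a classical Fourier integral operator of order $0$ from $\R^n$ to $M$, with compactly supported kernel, associated with a canonical graph. Multiplication by $\chi$ is an example. All time norms are taken on $[-T,T]$.

\begin{proposition}\label{pro:dyadic}
Let $\widehat f$ be supported in $\{\lambda/4\le|\mu|\le2\lambda,\ |\nu|\le2K\}$, with $K\le\lambda^{1/2-\epsilon}$. Then
\begin{align}
\|U(t)\mathcal Ff\|_{L^p_{t,x}}&\lesssim\lambda^\epsilon K^{1/p}\|f\|_{L^p},&p&=p_d,\label{eq:dy1}\\
\|U(t)\mathcal Ff\|_{L^2_tL^r_x}&\lesssim\lambda^{\frac12-\frac1r+\epsilon}K^{1/2}\|f\|_{L^2},&r&=p_{d-1}.\label{eq:dy2}
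\end{align}
\end{proposition}

\begin{proof}
We may assume that $\mu>0$ on the support of $\widehat f$. The part of $\mathcal F$ microlocalized away from $\{\nu=0,\mu>0\}$ contributes $O(\lambda^{-N})$ times the norm of $f$. By compactness, it is enough to consider $t$ near some $t_0$, and $\mathcal F$ microlocalized near a point $P=(s_0,y_0;1,0)$. The neighbourhoods may depend on $t_0$ and $P$.

For $\vartheta\in\R$, let $\mathcal S_\vartheta$ be the Fourier multiplier $e^{i\vartheta|\nu|^2/2\mu}$, cut off smoothly to a conic neighbourhood of $\{\nu=0,\mu>0\}$. We write $f=\mathcal S_\vartheta G$, where $G$ has the same spectrum as $f$. Since $K^2\le\lambda$, the multiplier $e^{-i\vartheta|\nu|^2/2\mu}$ is smooth on the scale of the box $\lambda\times K^d$. Hence $\|G\|_{L^p}\lesssim\|f\|_{L^p}$ for all $p$. Moreover $\mathcal S_\vartheta$ is a Fourier integral operator. Its canonical transformation fixes $P$, and its differential at $P$ is the shear $y\mapsto y-\vartheta\nu$.

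\emph{Choice of $\vartheta$.} Let $(x_0,\xi_0)$ be the image of $P$ under the canonical transformation of $U(t_0)\mathcal F$, and let $\mathcal L$ be the preimage of $T^*_{x_0}M\setminus0$. This is a conic Lagrangian manifold, so the form $\mu\,ds+\nu\cdot dy$ vanishes on it. Therefore $T_P\mathcal L$ is the direct sum of $\R\partial_\mu$ and a Lagrangian subspace $\{(Yv,Nv):v\in\R^d\}$ of the $(y,\nu)$ space. Since $Y^TN$ is symmetric,
\[
(Y+iN)^*(Y+iN)=Y^TY+N^TN>0 .
\]
So the polynomial $\det(Y+\vartheta N)$ is not identically zero, and we fix a real $\vartheta$ at which it does not vanish. Then $(y,\mu)$ are coordinates on the preimage of $T^*_{x_0}M\setminus0$ for $U(t_0)\mathcal F\mathcal S_\vartheta$.

\emph{The phase.} From now on we denote the variables of $G$ by $(s,\omega)$. By our choice of $\vartheta$, the canonical relation of $G\mapsto U(t)\mathcal F\mathcal S_\vartheta G$ is locally parametrized by $(z,\omega,\mu)$, where $z=(t,x)$. By homogeneity, $s=\phi(z,\omega)$ on it for some smooth $\phi$. Being conic and Lagrangian, the relation is given by the conormal bundle of this hypersurface. Explicitly, the covector at $z$ is $\mu\,d_z\phi$, and $\nu=-\mu\nabla_\omega\phi$.

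For fixed $t$ the relation is a canonical graph, which gives the first condition in \eqref{eq:phase}. It lies in the characteristic set, so $\partial_t\phi=\mathfrak p(x,\nabla_x\phi)$ with $\mathfrak p(x,\xi)=|\xi|_g$. Differentiating in $\omega$, we find that $V=\partial_t-\mathfrak p_\xi\cdot\nabla_x$ and
\[
V\phi_{ik}=\mathfrak p_{\xi\xi}(\nabla_x\phi_i,\nabla_x\phi_k).
\]
The form $\mathfrak p_{\xi\xi}$ is nonnegative with kernel $\R\nabla_x\phi$, and the vectors $\nabla_x\phi,\nabla_x\phi_1,\dots,\nabla_x\phi_d$ are independent. Hence the second condition in \eqref{eq:phase} holds as well.

\emph{The amplitudes.} By the representation of conormal distributions \cite[Theorem 18.2.8]{H}, up to a smoothing operator
\[
U(t)\mathcal Ff(x)=\iint e^{i\mu\phi(z,\omega)}\mathcal A(z,\omega,\mu)\,\widehat G(\mu,\omega)\,d\mu\,d\omega,\qquad
\mathcal A\sim\sum_{l\ge0}\mathcal A_l(z,\omega)\mu^{\frac d2-l}.
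\]
Here $\widehat G$ is the Fourier transform in $s$, and the $\mathcal A_l$ have small support. Choose $\widehat\beta\in C_c^\infty(0,2\pi)$ equal to $1$ on $[\frac14,2]$. The sampling formula gives
\[
G(s,\omega)=\sum_jG(j/\lambda,\omega)\,\beta(\lambda s-j).
\]
Thus, up to an error of order $\lambda^{-N}$, $U(t)\mathcal Ff$ is a finite sum of functions of the form \eqref{eq:u} multiplied by $\lambda^{d/2-l}$. Their profiles have Fourier transform $\mu^{d/2-l}\widehat\beta(\mu)$, and their amplitudes are constant multiples of $\mathcal A_l(z,\omega)G(j/\lambda,\omega)$.

Since $G$ has frequency $O(K)$ in $\omega$, condition \eqref{eq:amp} holds with
\[
b_{j,Q}=\sup_\omega|G(j/\lambda,\omega)|\,(1+K\operatorname{dist}(\omega,Q))^{-d-1}.
\]
The Plancherel--P\'olya inequality gives $\|b\|_{\ell^p}^p\lesssim\lambda K^d\|G\|_{L^p}^p$. Now \eqref{eq:dy1} and \eqref{eq:dy2} follow from Theorem \ref{the:pulses}.
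\end{proof}

In the next two proofs we use the Littlewood--Paley pieces $f_{\lambda,K}$ of $f$, with $\bra{(\mu,\nu)}\simeq\lambda$ and $\bra\nu\simeq K\lesssim\lambda$. Thanks to the loss of $\epsilon$ derivatives, they can be summed by the triangle inequality.

\begin{proof}[Proof of Theorem \ref{the:fol}]
We prove the estimate with a general $\mathcal F$ in place of $\chi$. It suffices to show that
\begin{equation}\label{eq:goal}
\|U(t)\mathcal Ff_{\lambda,K}\|_{L^q_tL^r_x}\lesssim\lambda^{\gamma+\epsilon}K^\sigma\|f_{\lambda,K}\|_{L^2}
\end{equation}
for every $\epsilon>0$. We recall the classical estimates \cite{Ka,MSS}:
\begin{equation}\label{eq:classical}
\|U(t)v\|_{L^q_tL^r_x}\lesssim\|v\|_{H^\gamma}\qquad\text{if }\sigma=0,\ q>2,\ r<\infty .
\end{equation}
In the plane with coordinates $(d(\frac12-\frac1r),\frac1q)$, the set \eqref{eq:range} is the triangle with vertices $(0,0)$, $(1,\frac12)$ and $(\frac12,\frac12)$. The exponents $\gamma$ and $\sigma$ are affine functions on it. By H\"older's inequality we need only check \eqref{eq:goal} at the vertices.

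At the first vertex \eqref{eq:goal} is the energy estimate. At the second, it follows from \eqref{eq:classical} for a nearby pair, by H\"older's inequality in $t$ and Sobolev embedding in $x$. At the third vertex we have $q=2$, $r=p_{d-1}$, $\gamma=\frac12-\frac1r$ and $\sigma=\frac12$. If $K\le\lambda^{1/2-\epsilon}$, we use \eqref{eq:dy2}. If $K>\lambda^{1/2-\epsilon}$, we use \eqref{eq:classical} for the pair $(4,p_{d-1})$. This gives the factor $\lambda^{\frac12-\frac1r+\frac14}\le\lambda^{\frac12-\frac1r+\epsilon}K^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:ls}]
For $K\le\lambda^{1/2-\epsilon}$ we use \eqref{eq:dy1}. For larger $K$, let $\bar p=2(n+1)/(n-1)$. By \cite[Theorem 1.2]{BHS}, the map $f\mapsto U(t)\chi f$ is bounded from $W^{1/\bar p+\epsilon,\bar p}$ to $L^{\bar p}_{t,x}$. Interpolation with the $L^2$ bound gives
\[
\|U(t)\chi f_{\lambda,K}\|_{L^p_{t,x}}\lesssim\lambda^{\frac1{2p}+\epsilon}\|f_{\lambda,K}\|_{L^p}\le\lambda^{2\epsilon}K^{1/p}\|f_{\lambda,K}\|_{L^p}.
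\]
It remains to note that $\lambda^{3\epsilon}K^{1/p}\|f_{\lambda,K}\|_{L^p}\lesssim\|\bra D^{3\epsilon}\bra{D_y}^{1/p}f\|_{L^p}$, and to sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:rot}]
By finite speed of propagation, we can regard $u$ as a solution on a compact manifold $M$. We move the data away from the origin by means of the \emph{flat} propagator. Let $f_1=e^{3iR_0|D|}f$, which is smooth outside the annulus $2R_0\le|x|\le4R_0$. Choose finitely many cutoffs $\chi_i$, each supported in a chart of polar coordinates $(s,y)$ with $s=|x|$, such that $\sum\chi_i^2=1$ near the annulus. Let $\chi_0$ be a cutoff equal to $1$ on $\{|x|\le R_0\}$. Up to a smoothing operator applied to $f$,
\[
f=\sum_i\mathcal F_i(\chi_if_1),\qquad\mathcal F_i=\chi_0e^{-3iR_0|D|}\chi_i .
\]
In each chart the fields $\partial_{y_k}$ are combinations of rotation fields, with smooth coefficients. Moreover $\Lambda_\omega$ commutes with the flat propagator. Therefore, for any real $\gamma'$,
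\[
\|\bra D^{\gamma'}\bra{D_y}^\sigma(\chi_if_1)\|_{L^2}\lesssim\|\Lambda_\omega^\sigma f_1\|_{H^{\gamma'}}=\|\Lambda_\omega^\sigma f\|_{H^{\gamma'}}
\]
for $\sigma=0$ and $\sigma=1$, and by interpolation for $0\le\sigma\le1$. The version of \eqref{eq:fol} proved above, applied to each $\mathcal F_i$, now bounds $U(\pm t)f$. We treat $h$ in the same way, with $\mathcal F_i$ replaced by $(-\Delta_g)^{-1/2}\mathcal F_i\bra D$, modulo smoothing operators. The mean value of $h$ contributes a bounded function.
\end{proof}

\section{Failure of the global estimates}\label{sec:global}

We build a weak lens which turns part of a spherical front into a plane one. At frequency $\lambda$, the plane part does not disperse for a time of order $\lambda$.

\begin{proof}[Proof of Theorem \ref{the:global}]
Write $x=(x_1,x')$ and let $R$ be large. Let $\zeta(x_1)$ be a fixed smooth step function, translated so that $\zeta=0$ for $x_1\le R$ and $\zeta=1$ for $x_1\ge R+1$. Let $\psi(x')$ be supported in $|x'|<2$ and equal to $1$ for $|x'|\le1$. We define
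\[
S=(1-\zeta)|x|+\zeta x_1,\qquad\varpi=\psi(x')\,(|\nabla S|^2-1).
\]
Then $\varpi$ is supported in $\{R\le x_1\le R+1,\ |x'|\le2\}$, and it is $O(1/R)$ with all its derivatives. For $g=(1+\varpi)dx^2$ we have $|\nabla_gS|_g=1$ when $|x'|\le1$ and $x_1>0$.

The positive $x_1$ axis is an integral curve of $\nabla_gS$. The nearby curves remain in $|x'|<1$, and they are parallel to the axis for $x_1\ge R+1$. Along them we solve the transport equation
\[
2g(\nabla_gS,\nabla_ga)+a\Delta_gS=0,
\]
starting from a nonnegative, nonzero bump function on the unit sphere supported near $e_1$. Then $a\ge0$, and $a$ does not depend on $x_1$ for $x_1\ge R+1$.

Fix a real nonzero $k\in C_c^\infty(-1,1)$, and a cutoff $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For $t\ge0$ and large $\lambda$, put
\[
w(t,x)=\chi(t/\lambda)\,a(x)\,k\big(\lambda(S(x)-2-t)\big).
\]
By the eikonal and transport equations, $(\partial_t^2-\Delta_g)w=O(1)$ uniformly in $\lambda$. This function vanishes for $t\ge\lambda$, and at each time its support has measure $O(1/\lambda)$.

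Let $u$ solve \eqref{eq:wave} with the radial data $f=k'(\lambda(|x|-2))$ and $h=0$. Integrating by parts,
\[
\int_0^\infty\!\!\int u\,(\partial_t^2-\Delta_g)w\,dV_g\,dt=-\int f\,w_t(0)\,dx=\lambda\int a\,f^2\,dx\simeq1 .
\]
By H\"older's inequality, the left side is $O(\lambda^{1/r-1/q}\|u\|_{L^q_tL^r_x})$. On the other hand $\|f\|_{H^{\gamma'}}\lesssim\lambda^{\gamma'-1/2}$. Letting $\lambda\to\infty$, we obtain
\[
\gamma'\ge\frac12-\frac1r+\frac1q=\gamma+\sigma .\qedhere
\]
\end{proof}

\end{document}
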